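\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{center}
{\LARGE\bf Long-wavelength instability\\[0.3cm]
of phantom dark energy:\\[0.3cm]
gravitational slip and seeding by matter}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{10pt}

\begin{abstract}
We solve the linearized Einstein equations for the infrared tachyon of a
Lorentz-violating phantom model, and of a wider class containing it,
without assuming weak mixing with gravity. Two conclusions of earlier work
change. First, in the original model the two Newtonian potentials of the
tachyon are nearly opposite, $\Phi=-c_T^2\Psi$, where $c_T$ is the speed of
gravitational waves. We compute the small remainder that controls lensing
and the integrated Sachs--Wolfe effect. Second, the instability is excited
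resonantly by ordinary matter perturbations. We obtain the transfer
function in closed form. This seed exceeds the vacuum one by some fifty
orders of magnitude and lowers the admissible growth exponent from about
140 to about 16.
\end{abstract}

\section{Introduction}

Dark energy with $w<-1$ is difficult to realize in field theory. A scalar
with reversed kinetic term~\cite{Caldwell} makes the vacuum
decay~\cite{CHT,CJM}, and the search for better behaved constructions
continues (see, e.g., Ref.~\cite{Tsujikawa}). One way out is to break
Lorentz invariance and confine the instability to cosmological distances.
This is achieved in the vector--scalar model of
Refs.~\cite{Rubakov,LPRST}, where one mode is tachyonic below a momentum of
order $\epsilon$, a scale somewhat above the Hubble parameter $H$.

The metric perturbations produced by this mode were calculated by Sergienko
and Rubakov~\cite{SR}. They took the two Newtonian potentials to be equal,
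treated the mixing with gravity as weak, and started the tachyon from its
vacuum state. Requiring the potential to be small today, they bounded the
growth exponent by $\ln(M_{PL}/H_0)\approx140$. The effect on the microwave
background was then studied in Ref.~\cite{LRSS} with a phenomenological
parametrization. There too the potentials are equal, and the initial
amplitude is a free parameter, ranging from the vacuum value to the largest
value that inflation could supply.

In this paper we derive the exact linear equations, including matter, and
solve them using $H/\epsilon$ as the only small parameter. We find that the
tachyon carries anisotropic stress at leading order, so that the potential
of Ref.~\cite{SR} has to be replaced by two different ones,
eqs.~(\ref{slip}) and (\ref{Psi}). Their sum nearly vanishes in the
original model, eq.~(\ref{weyl}). We also find that the initial amplitude
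has a calculable contribution that does not depend on the scale of
inflation. When a mode turns tachyonic its frequency passes through zero,
and it resonates with the slowly growing perturbation of matter. The
resulting potential, eq.~(\ref{transfer}), is our main result.

Our methods come from Einstein-aether theory~\cite{JM,Jacobson}. It is
known that a vector of fixed norm has anisotropic stress~\cite{AFG,BS}, and
that such stress is tied to the propagation of gravitational
waves~\cite{SSAK}. Infrared instabilities of a fixed-norm aether coupled to
a scalar were studied in Refs.~\cite{DJ,BS,SB}, and Ref.~\cite{BS} includes
the coupling to matter perturbations. To our knowledge, neither the two
potentials of the phantom tachyon nor its resonant excitation have been
obtained before.

\section{The model}

The dark energy sector contains a scalar $\phi$ and a time-like vector
$B_\mu=Xu_\mu$, with $u_\mu u^\mu=1$ and $X>0$. We use the signature
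$(+,-,-,-)$ and set $8\pi G=8\pi/M_{PL}^2=1$. Let ${\bf a}$, $\sigma$,
$\theta$ and $\omega$ be the acceleration, shear, expansion and twist of
$u^\mu$, with squares defined to be positive. We add to the
Einstein--Hilbert Lagrangian the terms
\be
\begin{split}
L={}&\frac{X^2}{2}\Big(\alpha_a{\bf a}^2-\alpha_\sigma\sigma^2
-\frac{\alpha_\theta}{3}\theta^2-\alpha_\omega\omega^2\Big)
+\frac{\gamma}{2}(\partial X)^2+\frac12(\partial\phi)^2\\
&+\epsilon Xu^\mu\partial_\mu\phi-V\;,\qquad\qquad
V=\frac{m^2}{2}\phi^2-\frac{M^2}{2}X^2\;,
\end{split}
\label{L}
\ee
where $\gamma$ and the $\alpha_i$ are constants of at most order one. Since
\[
D_\mu B_\nu D^\mu B^\nu=(\partial X)^2
+X^2\big(\sigma^2+\theta^2/3+\omega^2-{\bf a}^2\big)\;,
\]
the model of Refs.~\cite{Rubakov,LPRST,SR} is the case in which all
$\alpha_i$ equal $\alpha$. We call it the minimal model. Define
\[
\alpha_L=\frac{2\alpha_\sigma+\alpha_\theta}{3}\;,\qquad
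c_i=\alpha_iX^2\;,\qquad A=1-c_\sigma\;,\qquad F=1+\frac{c_\theta}{2}\;,
\]
so that $2F-2A=3c_L$. We take $\gamma$, $\alpha_a$, $\alpha_L$, $A$ and
$2-c_a$ to be positive and of order one. Gravitational waves have speed
$c_T=A^{-1/2}$. In the minimal model all $c_i$ equal $c=\alpha X^2$, which
measures the mixing with gravity.

Matter is dust of density $\rho$. In a spatially flat Universe, with
$\phi=\varphi(t)$ and dots denoting derivatives in cosmic time, the
background obeys
\begin{align}
3FH^2&=\tfrac12\gamma\dot X^2+\tfrac12\dot\varphi^2+V+\rho\;,\nonumber\\
\epsilon\dot\varphi&=\gamma(\ddot X+3H\dot X)
+(3\alpha_\theta H^2-M^2)X\;,\label{bgX}\\
0&=\ddot\varphi+3H\dot\varphi+m^2\varphi+\epsilon(\dot X+3HX)\;,
\label{bgphi}\\
-2\partial_t(FH)&=\gamma\dot X^2+\dot\varphi^2+\epsilon X\dot\varphi+\rho\;.
\label{bgH}
\end{align}
When making approximations, we assume that the background varies on the
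Hubble time scale and that
\be
\nu\equiv\frac{H}{\epsilon}\ll1\;,\qquad M\lesssim H\;,\qquad
m\lesssim\epsilon\;,\qquad X\lesssim1\;.
\label{regime}
\ee
Then $h\equiv\dot X/X=O(H)$, and eq.~(\ref{bgX}) gives
$\epsilon\dot\varphi=O(H^2X)$. The regime of Ref.~\cite{SR} is the subcase
$m\ll\epsilon$, where $X\sim m/\epsilon$. We do not need this restriction,
nor do we need to be near the de~Sitter attractor.

\section{Tachyonic perturbations}

We work in the Newtonian gauge,
\[
ds^2=(1+2\Phi)dt^2-a^2(1-2\Psi)d{\bf x}^2\;,
\]
and write $\delta\phi=\chi$, $\delta X=\xi$ and $u_i=\partial_i\tau$. The
covariant spatial velocity of dust is $\partial_iv$, and
$\Delta=\delta\rho/\rho+3Hv$ is its comoving density contrast. A mode of
conformal momentum $p$ has physical momentum $P=p/a$. As shown in the
Appendix, the Einstein equations on an arbitrary flat FRW background are
\begin{gather}
\Phi-\Psi=a^{-1}\partial_t(ac_\sigma\tau)\;,\label{E1}\\
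2\Psi-c_a(\Phi-\dot\tau)+2Hc_\sigma\tau=-(\rho\Delta+S)/P^2\;,\label{E2}\\
2F(\dot\Psi+H\Phi)=c_LP^2\tau+(\epsilon X+\dot\varphi)\chi
+(2\alpha_\theta HX+\gamma\dot X)\xi+\rho v\;,\label{E3}
\end{gather}
where
\[
S=\gamma\dot X(\dot\xi-\dot X\Phi)+\dot\varphi(\dot\chi-\dot\varphi\Phi)
+(\epsilon\dot\varphi-\gamma\ddot X)\xi-(\ddot\varphi+\epsilon\dot X)\chi\;.
\]
In terms of $\vartheta\equiv\delta\theta=P^2\tau-3(\dot\Psi+H\Phi)$, the
remaining equations are
\begin{gather}
\begin{split}
\ddot\chi+3H\dot\chi+(P^2+m^2)\chi
&+\epsilon(\dot\xi+3H\xi-\dot X\Phi+X\vartheta)\\
&=2(\ddot\varphi+3H\dot\varphi)\Phi+\dot\varphi(\dot\Phi+3\dot\Psi)\;,
\end{split}\label{E4}\\
\begin{split}
\gamma(\ddot\xi+3H\dot\xi+P^2\xi)&+(3\alpha_\theta H^2-M^2)\xi
+2\alpha_\theta HX\vartheta-\epsilon(\dot\chi-\dot\varphi\Phi)\\
&=2\gamma(\ddot X+3H\dot X)\Phi+\gamma\dot X(\dot\Phi+3\dot\Psi)\;,
\end{split}\label{E5}\\
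\dot v=\Phi\;,\qquad
\dot\Delta+P^2v=3(\dot\Psi+H\Phi+\dot Hv)\;.\label{E6}
\end{gather}
No approximation has been made so far. Equation (\ref{E1}) shows that the
condition $\Phi=\Psi$ used in Ref.~\cite{SR} would force $aX^2\tau$ to be
constant in the minimal model. That is incompatible with a growing mode.

Consider modes with $P\sim\partial_t\sim\epsilon$. Their components scale as
\be
\xi\sim\chi\;,\qquad \Phi,\Psi,\Delta,\epsilon v\sim X\chi\;,\qquad
\tau\sim\frac{\chi}{\epsilon X}\;.
\label{scaling}
\ee
Every term containing $H$, $M$, $\rho$ or a derivative of the background is
then suppressed by at least one power of $\nu$, uniformly in $X$. Dropping
these terms from eqs.~(\ref{E1})--(\ref{E3}), we find
\be
\dot\tau=-\frac{2-c_a}{c_aA}\Psi\;,\qquad
c_LP^2\tau=2F\dot\Psi-\epsilon X\chi\;,\qquad
\vartheta=\frac{2A\dot\Psi-\epsilon X\chi}{c_L}\;.
\label{lead}
\ee
We eliminate $\tau$ and introduce $y_1=\sqrt\gamma\,\xi$ and
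$y_2=2\sqrt{AF/c_L}\,\Psi$. The system becomes
\be
\ddot\chi+(P^2-P_c^2)\chi+\sum_{n=1,2}g_n\dot y_n=0\;,\qquad
\ddot y_n+s_n^2P^2y_n=g_n\dot\chi\;,
\label{canon}
\ee
where
\[
P_c^2=\frac{\epsilon^2}{\alpha_L}-m^2\;,\quad
g_1^2=\frac{\epsilon^2}{\gamma}\;,\quad
g_2^2=\frac{A\epsilon^2}{F\alpha_L}\;,\quad
s_1=1\;,\quad s_2^2=\frac{c_L(2-c_a)}{2AFc_a}\;.
\]
We assume that $P_c^2$ is positive and of order $\epsilon^2$. Note that it
does not depend on time.

A solution growing at rate $\Gamma$ has
\be
y_n=\frac{g_n\Gamma}{\Gamma^2+s_n^2P^2}\,\chi\;,\qquad
{\cal D}\equiv\Gamma^2+P^2-P_c^2
+\sum_n\frac{g_n^2\Gamma^2}{\Gamma^2+s_n^2P^2}=0\;.
\label{disp}
\ee
Between its poles ${\cal D}$ increases with $\Gamma^2$, because
\be
Z\equiv\frac{\partial{\cal D}}{\partial\Gamma^2}
=1+\sum_n\frac{g_n^2s_n^2P^2}{(\Gamma^2+s_n^2P^2)^2}>0\;.
\label{Z}
\ee
Also, ${\cal D}=P^2-P_c^2$ at $\Gamma=0$. Hence there is exactly one
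tachyon for $P<P_c$ and none for $P>P_c$. The other two modes oscillate,
with frequencies no smaller than $P\min(1,s_2)$. For the minimal model with
$m\ll\epsilon$, eq.~(\ref{disp}) is the dispersion relation of
Refs.~\cite{Rubakov,SR}. For $g_1=0$ it is that of Ref.~\cite{DJ}.

The WKB prefactor needs care, since a correction of order $H$ to $\Gamma$
would change it by a factor of order one. Treat $a$, $X$, $\rho$ and
$\epsilon\dot\varphi$ as given functions, and expand in $1/\epsilon$ at
fixed $p^2/\epsilon^2$ and $m^2/\epsilon^2$. The exact equations
(\ref{E1})--(\ref{E6}) are invariant under $\epsilon\to-\epsilon$,
$\chi\to-\chi$. This map turns the growing WKB series into the decaying
one, so both have the same leading prefactor:
\[
\chi_\pm={\cal A}(t)\,e^{\pm N}\;,\qquad N=\int_{t_c}^t\Gamma\,dt\;,\qquad
P(t_c)=P_c\;.
\]
The exact system has a conserved Wronskian. For this pair it equals
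$2a^3\Gamma Z{\cal A}^2$ at leading order (see the Appendix). Therefore the
growing mode is
\be
\chi=\frac{C}{\sqrt{2a^3\Gamma Z}}\;e^{N}\;,
\label{wkb}
\ee
with constant $C$. The same Wronskian normalizes the vacuum mode at
$P>P_c$. Near $t_c$ that mode obeys the Airy equation (eq.~(\ref{airy})
below with $J=0$), and the usual connection formula gives $|C|=1$.

\section{Gravitational potentials}

Equations (\ref{E1}) and (\ref{lead}) give
$\Phi=\Psi+c_\sigma\dot\tau$, that is,
\be
\Phi=c_T^2\left(1-\frac{2\alpha_\sigma}{\alpha_a}\right)\Psi\;.
\label{slip}
\ee
This holds for all three dark energy modes at leading order in $\nu$. In
the minimal model it reads $\Phi=-c_T^2\Psi$. The amplitude follows from
eqs.~(\ref{disp}) and (\ref{wkb}):
\be
\Psi=\frac{\epsilon X}{2F}\,\frac{\Gamma}{\Gamma^2+s_2^2P^2}\,
\frac{C\,e^N}{\sqrt{2a^3\Gamma Z}}\;.
\label{Psi}
\ee

To compare with Ref.~\cite{SR}, take the minimal model with
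$m\ll\epsilon$. Then $s_2=1$ and
\be
\Psi=-\Phi=\frac{\gamma}{2}X\xi=\frac{\gamma}{2\alpha}\,c\,\frac{\xi}{X}\;.
\label{small}
\ee
On the attractor $X^2=2m^2/3\epsilon^2$. For $H\ll P\ll\epsilon$ one has
$\Gamma^2=\gamma P^2/\alpha$. With $M_{PL}$ restored, the vacuum
contribution from these momenta is
\[
\langle\Phi^2\rangle_{\rm vac}=\frac{1}{3\pi}\,
\frac{\gamma^{3/2}\alpha^{1/2}}{\alpha+\gamma}
\left(\frac{m}{M_{PL}\epsilon}\right)^2\int P\,dP\;e^{2N}\;.
\]
This exceeds the result of Ref.~\cite{SR} by the factor
$9(\alpha+\gamma)^2/(\alpha-\gamma)^2$, which is 81 for $\alpha=1$,
$\gamma=1/2$.

In the same limit the total exponent at constant $H$ is elementary, as is
its analogue in rapid-turn inflation~\cite{BFM}. With $r=\Gamma/P$,
eq.~(\ref{disp}) gives
$P=\epsilon(1/\alpha-r^2/\gamma)^{1/2}/(1+r^2)$. Integrating by parts,
\be
N_{\rm tot}=\frac1H\int_0^{P_c}r\,dP
=\frac1H\int_0^{\sqrt{\gamma/\alpha}}P\,dr
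=\frac{\pi\epsilon}{2H}\left(\sqrt{\frac1\alpha+\frac1\gamma}
-\sqrt{\frac1\gamma}\right).
\label{Ntot}
\ee
For $\alpha=1$, $\gamma=1/2$ this is $0.499\,\epsilon/H$, the numerical
value quoted in Ref.~\cite{SR}.

Light responds to the sum $\Phi+\Psi$. In the minimal model this sum is
small for $c\ll1$, so we need the next order in $\nu$. Eliminating
$\dot\tau$ between eqs.~(\ref{E1}) and (\ref{E2}) gives the exact relation
\be
\Psi+(1-c)\Phi=(2h-H)\,c\,\tau-\frac{\rho\Delta+S}{P^2}\;.
\label{exact}
\ee
Its right hand side is already of order $\nu\Phi$, so the leading solution
may be used there. By (\ref{scaling}), $\rho\Delta/P^2=O(\nu^2\Phi)$. From
eqs.~(\ref{lead}), (\ref{disp}) and (\ref{slip}),
\begin{gather*}
c\tau=\frac{2-c}{\Gamma}\,\Phi\;,\qquad
\frac{S}{P^2}=\frac{\dot X(\gamma\dot\xi-\epsilon\chi)}{P^2}
=-\frac{h\,\epsilon X\chi}{\Gamma^2+P^2}\;,\\
\epsilon X\chi=-\big[(2-c)(\Gamma^2+P^2)-c^2\Gamma^2\big]
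\frac{\Phi}{\Gamma}\;.
\end{gather*}
Substitution yields
\be
\frac{\Phi+\Psi}{\Phi}=c+\frac{(2-c)(h-H)}{\Gamma}
+\frac{c^2h\,\Gamma}{\Gamma^2+P^2}+O(\nu^2)\;.
\label{weyl}
\ee
For equal potentials the right hand side would be 2. Thus at weak mixing
the tachyonic perturbation of the metric is almost conformally flat: it
accelerates matter but hardly deflects light.

\section{Seeding by matter perturbations}

It remains to find $C$. At $P\gg H$ the usual growing perturbation of
matter is described by
\be
\rho\Delta_m=-(2-c_a)P^2\Phi_m\;,\qquad \dot\Delta_m=-P^2v_m\;,\qquad
\dot v_m=\Phi_m\;.
\label{bare}
\ee
We take these equations as the definition of $\Phi_m$, and introduce the
growth index $f=d\ln(a\Phi_m)/d\ln a$. Since $P^2/\rho\propto a$, they imply
\be
\rho v_m=(2-c_a)fH\Phi_m-\dot c_a\Phi_m\;.
\label{vm}
\ee
The configuration $\Phi=\Psi=\Phi_m$, $\Delta=\Delta_m$, $v=v_m$,
$\chi=\xi=\tau=0$ is not an exact solution. Subtract it from the full
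solution. The remainder obeys eqs.~(\ref{E1})--(\ref{E6}) with sources. By
eq.~(\ref{vm}), the right hand sides of eqs.~(\ref{E3}) and (\ref{E4})
acquire the terms $-J_1$ and $J_2$ respectively, where
\[
J_1=\big[(c_\theta+c_a)fH+2c_ah\big]\Phi_m\;,\qquad
J_2=\epsilon X(3fH+h)\Phi_m\;.
\]

The other sources are of higher order. In eq.~(\ref{E4}) there is a
correction of relative size $\nu^2$. The source in eq.~(\ref{E2}) is
$O(\nu^2X^2\Phi_m)$, and that in eq.~(\ref{E5}) is $O(H^2X\Phi_m)$. The
source in eq.~(\ref{E6}) is $3(fH\Phi_m+\dot Hv_m)$. For $\rho\sim H^2$ it
is $O(X^2H\Phi_m)$, by eqs.~(\ref{bgH}) and (\ref{vm}), so it affects
eq.~(\ref{E2}) only at order $\nu^2X^2\Phi_m$. These sources, and
$\dot J_1$, shift $y_n$ by $O(\nu^2X\Phi_m)$.

The term $J_1$ adds $J_1/c_L$ to $\vartheta$ in eq.~(\ref{lead}). Hence the
first of eqs.~(\ref{canon}) acquires the right hand side
$J=J_2-\epsilon XJ_1/c_L$, or
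\be
J=\epsilon XH\,j\,\Phi_m\;,\qquad
j=\frac{2\alpha_\sigma-\alpha_a}{\alpha_L}\,f
+\left(1-\frac{2\alpha_a}{\alpha_L}\right)\frac{h}{H}\;.
\label{J}
\ee
In the minimal model $j=f-h/H$. During matter domination $f=1$ and
$X\propto t$ (see eq.~(\ref{Xt}) below), so $j=-1/2$.

As a check, $J$ can be read off from the coupling of the tachyon to dust.
For $\Gamma\ll P$ one has $\epsilon X\chi=-c_LP^2\tau$ and $S/P^2=c_Lh\tau$.
Equations (\ref{E1}) and (\ref{E2}) then give
\[
(2-c_a)\Phi=(2c_\sigma-c_a)\dot\tau+(4c_\sigma-c_L)h\tau\;.
\]
After an integration by parts, the interaction
$-\int dt\,a^3\rho\Delta_m\Phi$ becomes $\int dt\,a^3J\chi$, with the same
$J$.

Well before $t_c$ all frequencies are large compared to $H$, and the
remainder follows the source, $\chi=J/(P^2-P_c^2)$. This fails in a narrow
interval around $t_c$. Let the subscript $c$ on $a$, $H$, $X$, $j$, $J$ and
$Z$ denote the value at $t_c$, and define
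\[
z=\lambda(t-t_c)\;,\qquad \lambda^3=\frac{2H_cP_c^2}{Z_c}\;,\qquad
Z_c=1+\sum_n\frac{g_n^2}{s_n^2P_c^2}\;.
\]
Since $\lambda\sim\nu^{1/3}\epsilon\ll P$, the second of
eqs.~(\ref{canon}) gives $y_n=g_n\dot\chi/(s_n^2P_c^2)$. Also,
$P^2-P_c^2=-2H_cP_c^2(t-t_c)$. We arrive at
\be
\frac{d^2\chi}{dz^2}-z\chi=\frac{J_c}{Z_c\lambda^2}\;.
\label{airy}
\ee

Let us verify that the terms dropped from the exact system remain small at
$z\sim1$. There $\xi$, $\Phi/X$ and $\Psi/X$ are of order $\nu^{1/3}\chi$,
while $\epsilon X\tau\sim\chi$. Divide eq.~(\ref{E3}) by $\epsilon X$ and
eq.~(\ref{E4}) by $\epsilon^2$. After the static terms cancel, the terms
kept are $O(\nu^{2/3}\chi)$ and those dropped are $O(\nu^{4/3}\chi)$.
Divide eqs.~(\ref{E1}), (\ref{E2}) by $X$ and eq.~(\ref{E5}) by
$\epsilon^2$. The terms kept are $O(\nu^{1/3}\chi)$ and those dropped are
$O(\nu\chi)$. The dust remainder is smaller still, since
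$\rho\Delta/P^2\sim H^2\Phi/\lambda^2$. Finally, eq.~(\ref{airy}) gives
$\chi\sim\nu^{1/3}X\Phi_m$, so the neglected sources are of relative order
$\nu^{4/3}$. Thus eq.~(\ref{airy}) holds with relative error
$O(\nu^{2/3})$.

The solution with no incoming free wave is a Scorer function~\cite{DLMF},
\[
\chi=\frac{J_c}{Z_c\lambda^2}\int_0^\infty e^{zs-s^3/3}\,ds\;.
\]
As $z\to-\infty$ the integral tends to $-1/z$, which reproduces
$\chi=J/(P^2-P_c^2)$. As $z\to+\infty$ it tends to
$\sqrt\pi\,z^{-1/4}\exp(2z^{3/2}/3)$. In this region
$\Gamma=\lambda\sqrt z$ and $N=2z^{3/2}/3$, so matching to eq.~(\ref{wkb})
gives
\be
C=\sqrt{\pi a_c^3H_c}\;\frac{\epsilon X_c}{P_c}\;j_c\,\Phi_m(t_c)\;.
\label{C}
\ee
We insert this into eq.~(\ref{Psi}) and use $a_c/a=P/P_c$. The growing part
of the potential is
\be
\boxed{\;\Psi=\frac{\epsilon^2XX_c\,j_c}{2FP_c\,(\Gamma^2+s_2^2P^2)}
\sqrt{\frac{\pi H_c\Gamma}{2Z}}\left(\frac{P}{P_c}\right)^{3/2}
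e^{N}\;\Phi_m(t_c)\;}
\label{transfer}
\ee
and $\Phi$ follows from eq.~(\ref{slip}). This result holds for
$H\ll P<P_c$ and $N\gg1$, at leading order in $\nu$ and to all orders in
the mixing $c_i$. Each Fourier mode is a known multiple of the corresponding
matter mode. The tachyonic potentials are therefore fully correlated with
large scale structure.

Let ${\cal P}_m$ be the power of $\Phi_m(t_c)$ per logarithmic interval of
$p$. In the normalization in which the vacuum has $|C|=1$,
eq.~(\ref{C}) gives
\be
\langle|C|^2\rangle=2\pi^3j_c^2\,
\frac{\epsilon^2X_c^2H_c}{P_c^5}\,{\cal P}_m\;.
\label{ratio}
\ee

Incoming free waves add linearly to $C$. If they are uncorrelated with
$\Phi_m$, as are vacuum fluctuations and independent inflationary
fluctuations, they can only increase the variance. The adiabatic mode may
itself emit free waves at horizon entry, and for these we have only an
estimate. For the initial data of Ref.~\cite{LPRST} their amplitude at
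entry is at most of order $X_c\Phi_m$. It then redshifts as $1/a$, to at
most $\nu X_c\Phi_m$. This is small compared to the prefactor
$\nu^{1/2}X_c\Phi_m$ that eq.~(\ref{C}) gives for $\chi$.

\section{Discussion}

To estimate the size of these effects, consider the minimal model with
$m\ll\epsilon$, $\alpha=1$ and $\gamma=1/2$. The field $\varphi$ is then
constant up to relative corrections $O(m^2/\epsilon^2)$, and the expansion
is that of $\Lambda$CDM. We take $\Omega_m=0.3$ and $a_0=1$. Equation
(\ref{bgphi}) gives
\be
X=-\frac{m^2\varphi}{\epsilon a^3}\int_0^ta^3dt
=\sqrt{\frac23}\,\frac{m}{\epsilon}
\left(\coth x-\frac{x}{\sinh^2x}\right),
\label{Xt}
\ee
where $x=\frac32\sqrt{0.7}\,H_0t$ and $\sinh^2x=7a^3/3$. The dispersion
relation is
\be
\Gamma^2=\epsilon\sqrt{\epsilon^2+3P^2}-\epsilon^2-P^2\;.
\label{bench}
\ee

Take the mode with $a_c=0.3$. It has $H_c\approx3.4H_0$, $f\approx0.97$,
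$h\approx1.45H_c$ and so $j_c\approx-0.48$. Today
$X\approx4.1X_c$, $\Gamma\approx0.19\,\epsilon$ and $Z\approx18$. Equations
(\ref{small}) and (\ref{transfer}) give
\be
\frac{|\xi|}{X}=\frac{4|\Phi|}{c}
\approx0.07\,\sqrt{\frac{H_0}{\epsilon}}\;e^N\,|\Phi_m|\;.
\label{today}
\ee
For $\epsilon\sim10^2H_0$ the observed amplitude on this scale is
$\sqrt{{\cal P}_m}\approx2\cdot10^{-5}$. By eq.~(\ref{ratio}), the matter
seed then exceeds the vacuum seed in amplitude by about
$3\cdot10^{52}\,m/\epsilon$.

Dark energy is still nearly homogeneous today only if $|\xi|\ll X$. By
eq.~(\ref{today}) this requires
\be
N\lesssim16\;.
\label{bound}
\ee
With a vacuum seed, the same criterion would allow
$N\simeq\ln(X/\epsilon)\approx130$, close to the value 140 of
Ref.~\cite{SR}. Since $N\propto\epsilon$, the bound on $\epsilon$ becomes
about nine times stronger than in that paper. Estimating $N$ by
eq.~(\ref{Ntot}) with $H=H_0$, as was done there, one would replace
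$\epsilon\lesssim280H_0$ by $\epsilon\lesssim32H_0$.

The actual expansion history gives less growth than eq.~(\ref{Ntot}). The
function (\ref{bench}) is concave in $P^2$, so on any interval it is
bounded below by its values at the endpoints. For our mode,
$\Gamma>0.237\,\epsilon$ during $0.375<a<0.75$, which lasts $0.42/H_0$. In
the rest of the interval $1/3<a<1$, which lasts $0.31/H_0$, one has
$\Gamma>0.192\,\epsilon$. Hence $N\gtrsim0.16\,\epsilon/H_0$, and the bound
is
\[
\epsilon\lesssim10^2H_0\;.
\]
It is insensitive to $m$ and to the Planck mass. In Ref.~\cite{LRSS} a
comparable tightening required inflation at the highest allowed scale. Here
it follows from the observed matter perturbations.

The signal in the microwave background also changes. Today
$h\approx0.71H_0$, so eq.~(\ref{weyl}) gives
$(\Phi+\Psi)/\Phi\approx c-3H_0/\epsilon$. For $\epsilon\sim10^2H_0$ and
$c\lesssim0.03$, the linear lensing and integrated Sachs--Wolfe spectra are
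more than three orders of magnitude below those for equal potentials with
the same $\Phi$. Second order terms are of relative size $\xi/X$, so they
may compete with this small remainder before the dark energy itself becomes
nonlinear.

Finally, GW170817 requires $c_T-1<7\cdot10^{-16}$~\cite{GW}, with well
known consequences for vector--tensor theories~\cite{Baker}. In the minimal
model $c\approx0.3\,m^2/\epsilon^2$ today, so $m\lesssim10^{-7}\epsilon$.
Together with the bound on $\epsilon$, this excludes the range
$m\gtrsim M\sim H_0$ considered in Ref.~\cite{SR}. The class (\ref{L})
contains a variant that avoids this constraint, namely $\alpha_\sigma=0$,
$\alpha_a=\alpha_L=\alpha$. It has $c_T=1$ and, by eq.~(\ref{E1}),
$\Phi=\Psi$ exactly. At weak mixing its growth rate is the same as in the
minimal model, so it realizes the scenario with equal potentials envisaged
in Refs.~\cite{SR,LRSS}. Its amplitude is given by eq.~(\ref{transfer}) with
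$j=-f-h/H$, which is five times larger during matter domination.

All our results concern linear perturbations. By eq.~(\ref{small}), linear
theory ends when $|\Phi|\sim c$, well before $|\Phi|\sim1$ if the mixing is
weak. We have not determined what the instability does beyond that point.

\section*{Appendix. Derivation of the linear equations and the Wronskian}

In the scalar sector the time coordinate $t+\tau$ sets $u_i=0$. For
$p\ne0$ this fixes the slicing algebraically, so it may be done in the
action. Then $u^\mu$ is the unit normal to the slices and the twist
vanishes. Let ${\cal N}$ be the lapse, $h_{ij}$ the spatial metric, $R$ its
curvature and $K$ the trace of the extrinsic curvature. A subscript $\perp$
denotes $u^\mu\partial_\mu$. The Lagrangian of gravity and dark energy is
${\cal N}\sqrt{\det h_{ij}}\,{\cal L}$, with
\[
\begin{split}
{\cal L}={}&\tfrac12\big[A\sigma^2-\tfrac23FK^2+R
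+c_a(\nabla\ln{\cal N})^2\big]
+\tfrac12\gamma\big[X_\perp^2-(\nabla X)^2\big]\\
&+\tfrac12\big[\phi_\perp^2-(\nabla\phi)^2\big]+\epsilon X\phi_\perp-V\;.
\end{split}
\]
Write ${\cal N}=1+n$ and $h_{ij}=a^2e^{2\zeta}\delta_{ij}$, and mark the
other perturbations in this slicing by a bar. Transforming from the
Newtonian gauge, one finds the shift ${\cal N}_i=\partial_i\tau$ and
\begin{gather*}
n=\Phi-\dot\tau\;,\quad \zeta=-\Psi-H\tau\;,\quad
\bar\xi=\xi-\dot X\tau\;,\quad \bar\chi=\chi-\dot\varphi\tau\;,\quad
\bar v=v-\tau\;,\\
\kappa\equiv\delta K=\vartheta-3\dot H\tau\;,\qquad R=4P^2\zeta\;,\qquad
\sigma^i{}_j=-a^{-2}(\partial_i\partial_j\tau)^{TF}\;,
\end{gather*}
where $TF$ denotes the trace-free part.

The trace-free variation of $h_{ij}$ gives, at linear order,
\[
a^{-3}\partial_t(a^3A\sigma^i{}_j)
+\big(R^i{}_j-\nabla^i\nabla_jn\big)^{TF}=0\;.
\]
This means $a^{-1}\partial_t(aA\tau)+\zeta+n=0$, which is eq.~(\ref{E1}).

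Variation of the shift equates
$\nabla_j(A\sigma^j{}_i-\frac23FK\delta^j_i)$ to $\partial_i\bar q$, where
$\bar q=\gamma\dot X\bar\xi+(\dot\varphi+\epsilon X)\bar\chi+\rho\bar v$.
Thus
\be
\tfrac23AP^2\tau-\tfrac23F\kappa-2\alpha_\theta HX\bar\xi=\bar q\;.
\label{mom}
\ee
When the barred variables are expressed through the Newtonian ones, the
terms in $\tau$ without $P^2$ cancel by eq.~(\ref{bgH}). Using
$2F-2A=3c_L$, we obtain eq.~(\ref{E3}).

Variation of the lapse gives
\[
\begin{split}
2FH\kappa+3\alpha_\theta H^2X\bar\xi+P^2(2\zeta+c_an)
={}&\gamma\dot X\,\delta X_\perp+\dot\varphi\,\delta\phi_\perp\\
&-M^2X\bar\xi+m^2\varphi\bar\chi+\delta\bar\rho\;,
\end{split}
\]
where $\delta X_\perp=\dot{\bar\xi}-\dot Xn$ and
$\delta\phi_\perp=\dot{\bar\chi}-\dot\varphi n$. Add $3H$ times
eq.~(\ref{mom}) and use eqs.~(\ref{bgX}) and (\ref{bgphi}). The result is
\[
P^2(2HA\tau+2\zeta+c_an)=\rho\Delta+S\;,
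\]
with $S$ built from $\bar\xi$, $\bar\chi$ and $n$. The terms in $\tau$ and
$\dot\tau$ cancel in $S$, so it has the same form in the Newtonian gauge.
This is eq.~(\ref{E2}).

Equations (\ref{E4}) and (\ref{E5}) are the linearizations of
\begin{gather*}
\Box\phi+m^2\phi+\epsilon(X_\perp+X\theta)=0\;,\\
\gamma\Box X+\big(\alpha_\theta\theta^2/3-M^2\big)X=\epsilon\phi_\perp\;,
\end{gather*}
where we omitted terms quadratic in ${\bf a}$, $\sigma$ and $\omega$.
Equations (\ref{E6}) are the geodesic and continuity equations for dust.
The trace of the spatial Einstein equations and the longitudinal equation
for $u_\mu$ follow from the others by diffeomorphism invariance. With $X$
frozen and $\phi$ removed, eqs.~(\ref{E1}) and (\ref{E3}) agree with the
corresponding equations of Ref.~\cite{BS}.

For the Wronskian, note that the momenta conjugate to $\zeta$, $X$, $\phi$
and the proper time of dust are $a^3e^{3\zeta}$ times $-2FK$,
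$\gamma X_\perp$, $\phi_\perp+\epsilon X$ and the dust density,
respectively. For two solutions with the same $p$, write
$U\wedge U'=U^{(1)}U'^{(2)}-U^{(2)}U'^{(1)}$. The conserved symplectic
product is
\[
\begin{split}
W=a^3\big[&(-2F\kappa-6\alpha_\theta HX\bar\xi-3\bar q)\wedge\zeta
+\gamma\,\delta X_\perp\wedge\bar\xi\\
&+(\delta\phi_\perp+\epsilon\bar\xi)\wedge\bar\chi
+\rho\Delta\wedge\bar v\big]\;.
\end{split}
\]
By eq.~(\ref{mom}), the first term in the brackets is exactly
$2AP^2\tau\wedge\Psi$. Using (\ref{scaling}) and (\ref{lead}), we find, up
to relative corrections $O(\nu)$,
\[
W=a^3\Big[\dot\chi\wedge\chi+\sum_n(\dot y_n-g_n\chi)\wedge y_n\Big]\;.
\]
On the growing and decaying solutions,
\[
y_n=\pm\frac{g_n\Gamma}{\Gamma^2+s_n^2P^2}\,\chi_\pm\;,\qquad
\dot y_n-g_n\chi=-\frac{g_ns_n^2P^2}{\Gamma^2+s_n^2P^2}\,\chi_\pm\;.
\]
Hence $W=2a^3\Gamma Z\chi_+\chi_-$, with $Z$ given by eq.~(\ref{Z}). This
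is the expression used in Section~3.

\end{document}
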